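\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\h}{\hat{h}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\meas}{meas}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Heights and ramification]{N\'eron--Tate heights and ramification on degenerate abelian varieties}
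\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field whose simple factors all degenerate above a finite place $v$. Plessis and Sahoo bounded the N\'eron--Tate height of a non-torsion point from below in terms of the least common multiple of its ramification indices above $v$. In terms of the largest index $e$, their bound is exponentially small. We determine the true order of magnitude. For simple $A$ of toric rank $t$, the essential minimum of the height on the points with indices at most $e$ has order $e^{-3}$, $e^{-3}\log e$ or $e^{-2-2/t}$, according as $t=1$, $t=2$ or $t\geq 3$. Up to a power of $\log e$, this lower bound has only polynomially many exceptions. We also prove a lower bound that is polynomial in $e$ for every non-torsion point. Its exponent is at most $6+\varepsilon$, in any dimension, if $A$ has toric rank one or is totally degenerate.
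\end{abstract}

\maketitle

\section{Introduction}
Throughout this article, $v$ is a finite place of a number field $K$, and $A$ is an abelian variety of dimension $g\geq1$ over $K$. We fix a symmetric ample line bundle $\cL$ on $A$ and write $\h$ for its N\'eron--Tate height. Dividing a non-torsion point by a large integer produces a point of small height, but it also creates ramification at the places where $A$ degenerates. We ask how much ramification a small height forces in general. For $P\in A(\bar K)$, put
\[ e_v(P)=\max_{w\mid v} e_w(K(P)\vert K),\qquad l_v(P)=\lcm_{w\mid v} e_w(K(P)\vert K),\]
where $e_w(K(P)\vert K)$ is the ramification index of the place $w$ of $K(P)$.

If $B$ is a non-zero simple abelian subvariety of $A_{\bar K}$, let $t_v(B)$ be the largest toric rank of $B$ at a place of $\bar K$ above $v$. Let $t_v(A)$ be the smallest of the numbers $t_v(B)$. Thus $t_v(A)\geq1$ means that every such $B$ degenerates at some place above $v$.

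\subsection{Heights of points with bounded ramification}
For an elliptic curve with split multiplicative reduction at $v$, Baker \cite{B03} showed that non-torsion points with bounded $e_v(P)$ cannot have arbitrarily small height. Pottmeyer \cite{P15} made this effective, with a bound that decays faster than exponentially in $e_v(P)$. Gubler \cite{G07} treated the unramified points of totally degenerate abelian varieties. The most general result known to us is the following.

\begin{thm}[Plessis--Sahoo, \cite{PS25}, Theorem 1.2]\label{thm PS}
If $t_v(A)\geq1$, there is $c>0$ such that $\h(P)\geq c\, l_v(P)^{-2}$ for every non-torsion $P\in A(\bar K)$.
\end{thm}

Up to a finite extension of $K$, the hypothesis is necessary \cite[\S1.2]{PS25}. Since $l_v(P)$ may be exponentially large in $e_v(P)$, the bound they deduce in terms of the largest index is $c\,9^{-e_v(P)}$.

\subsection{The optimal order of magnitude}
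For an integer $e\geq1$ and a real number $\epsilon>0$, set
\[A(e,\epsilon)=\{P\in A(\bar K):\ e_v(P)\leq e,\ \h(P)\leq\epsilon\},\]
and define
\[\psi_1(e)=e^{-3},\qquad \psi_2(e)=e^{-3}\log 3e,\qquad \psi_t(e)=e^{-2-2/t}\quad(t\geq3).\]
Our main result locates the threshold at which $A(e,\epsilon)$ becomes large.

\begin{thm}\label{thm main}
Assume that $t=t_v(A)\geq1$. There are $C,\kappa>0$, depending only on $A,K,v,\cL$, such that the following holds for every $e\geq1$.
\begin{enumerate}
\item[(i)] The set $A(e,\psi_t(e)/C)$ is not Zariski dense in $A$.
\item[(ii)] For $\epsilon=\psi_t(e)/(C(\log 3e)^{\kappa})$, the set $A(e,\epsilon)$ has at most $\epsilon^{-g}$ elements.
\item[(iii)] If $e\geq C$, the set $A(e,C\psi_t(e))$ contains infinitely many non-torsion points. It is Zariski dense if $A_{\bar K}$ is simple.
\end{enumerate}
\end{thm}

\begin{rk}
When $A_{\bar K}$ is simple, (i) and (iii) give the essential minimum of $\h$ on the points with $e_v(P)\leq e$ up to a constant factor. For an elliptic curve, they say that the limit inferior of $\h$ on these points has exact order $e^{-3}$. By (iii), there is no $A$ for which $l_v$ can simply be replaced by $e_v$ in Theorem \ref{thm PS}. Finally, $A(e,\epsilon)$ is Galois stable, so the points counted in (ii) have degree at most $\epsilon^{-g}$.
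\end{rk}

\subsection{Lower bounds for all non-torsion points}
Our second result allows no exceptions. For $B$ as above, put
\[\theta(B)=\begin{cases}5&\text{if }\dim B=1,\\ 6&\text{if }t_v(B)=1<\dim B,\\ (4\dim B+2)/t_v(B)&\text{if }t_v(B)\geq2,\end{cases}\]
and let $\theta$ be the largest of these numbers. We always have $\theta\leq 2g+3$, and $\theta\leq5$ if $A$ is totally degenerate at $v$.

\begin{thm}\label{thm all}
Assume that $t_v(A)\geq1$. For every $\varepsilon>0$ there is $c>0$ such that
\[\h(P)\geq c\, e_v(P)^{-\theta-\varepsilon}\]
for every non-torsion $P\in A(\bar K)$.
\end{thm}

The proof also recovers Theorem \ref{thm PS}, and Proposition \ref{prop weighted} gives a weighted refinement of it.

One would like to have the optimal exponent of Theorem \ref{thm main} for all non-torsion points. We do not prove this unconditionally in general. However, the count in (ii) is exactly strong enough to reduce it to the following standard conjecture.

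\begin{conj}[Lehmer's conjecture, weak form]\label{conj}
Let $B$ be a geometrically simple abelian variety over a number field $K'$, and let $\varepsilon>0$. There is $c>0$ such that every non-torsion point of degree $D$ over $K'$ has N\'eron--Tate height at least $cD^{-1/\dim B-\varepsilon}$.
\end{conj}

\begin{cor}\label{cor Lehmer}
Assume that $t=t_v(A)\geq1$ and that Conjecture \ref{conj} holds for the simple abelian subvarieties of $A_{\bar K}$. For every $\varepsilon>0$ there is $c>0$ such that
\[\h(P)\geq c\,e_v(P)^{-\min\{3,\,2+2/t\}-\varepsilon}\]
for every non-torsion $P\in A(\bar K)$. The number $\min\{3,2+2/t\}$ cannot be lowered.
\end{cor}

\begin{rk}
A recent preprint of Mello \cite[Theorem A]{Me26} proves Conjecture \ref{conj} for elliptic curves with a prime of supersingular reduction. By a theorem of Elkies, these include all elliptic curves over $\Q$. With Mello's theorem, Corollary \ref{cor Lehmer} therefore gives the optimal bound $c\,e_v(P)^{-3-\varepsilon}$ on every elliptic curve over $\Q$ whose $j$-invariant is not integral at $v$. Nothing else in this article depends on \cite{Me26}.
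\end{rk}

\subsection{Methods}
If $e_v(P)\leq e$, the conjugates of $P$ tropicalize to rational points of denominator at most $e$. The function $\psi_t(e)$ is the order of the mean square distance to these points. We replace the equidistribution argument of \cite{PS25} by an estimate for a determinant of theta functions. Such determinants generalize the averages of local heights used on elliptic curves by Hindry and Silverman \cite{HS90} and by Baker and Petsche \cite{BP05}. They underlie Looper's Arakelov--Green functions, which Looper and Yap \cite{LY26} apply to points in the identity component of the N\'eron model.

For (ii), we count small points on a hypersurface, following the approach of Amoroso and David \cite{AD03} and of Amoroso and Viada \cite{AV09} for tori. For (iii), we cut a suitable model of $A$ by small sections. This is in the spirit of Autissier's arithmetic Bertini theorems \cite{Au01} and, for curves, of Rumely's Fekete--Szeg\H{o} theorem \cite{R13}.

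\section{Tropicalization and theta functions}\label{sec trop}

This section collects the local facts that we need. Replacing $\cL$ by $\cL^{\otimes4}$, we may assume that $\cL$ embeds $A$ in some $\bbP^\nu$ as a projectively normal variety cut out by quadrics. We rigidify $\cL$ and give it its canonical metric at every place. Put $V_N=H^0(A,\cL^{\otimes N})$. Its elements, after any extension of scalars, are called \emph{forms of degree $N$}, and $\|s\|$ denotes the supremum norm of a form $s$. A \emph{hypersurface of degree $N$} is the zero set in $A$ of a non-zero form of degree $N$. Implied constants depend only on $A,K,v,\cL$.

Until the end of Section \ref{sec rank one}, we assume that $A$ has split semistable reduction at $v$, and $t$ denotes its toric rank. The case $t=0$ is allowed in the present section. We fix a uniformizer $\pi$ of $K_v$ and an embedding $\bar K\subset\C_v$.

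\subsection{Uniformization}\label{ss unif}
The following facts can be found in \cite{BL91}, \cite[\S4]{G10} and \cite{FRSS18}. We have $A^{an}=\tilde A^{an}/M$, where $\tilde A$ is the generic fibre of an extension of an abelian scheme $\mathcal B$ by $\G_m^t$ and $M\subset\tilde A(K_v)$ is a lattice. There is a tropicalization map $\val:\tilde A^{an}\to\R^t$, normalized by $\val(\tilde A(K_v))=\Z^t$. It sends $M$ onto a lattice $\Lambda\subset\Z^t$ and induces a map
\[\val:A^{an}\to\T=\R^t/\Lambda.\]
On points, this map is a homomorphism invariant under $\Gal(\bar K_v/K_v)$. If $k/K_v$ is finite with ramification index $m$, then $\tilde A(k)\to A(k)$ is onto and
\begin{equation}\label{eq denom}
\val(A(k))\subset m^{-1}\Z^t/\Lambda.
\end{equation}

The pull-back of $\cL$ to $\tilde A^{an}$ is also the pull-back of an ample line bundle $\mathcal H$ on $\mathcal B$. The canonical metric is the model metric of $\mathcal H$ multiplied by $|\pi|^{Q\circ\val}$, where $Q$ is a positive definite rational quadratic form. (There is no linear term because $\cL$ has the form $\cL_0\otimes[-1]^*\cL_0$.) The pairing $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$ is integral on $\Lambda\times\Z^t$. We write $d$ for the distance on $\T$ induced by $\sqrt Q$.

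A form $s$ of degree $N$ has a Fourier expansion $s=\sum_{u\in\Z^t}a_u\chi_u$ on $\tilde A^{an}$. Here $\chi_u$ trivializes the pull-back of some $\mathcal E_u\in\mathrm{Pic}^0(\mathcal B)$ and has norm $|\pi|^{u\cdot\val}$. The coefficient $a_u$ lies in the space $W_u$ of sections of $\mathcal H^{\otimes N}\otimes\mathcal E_u^{-1}$ on the generic fibre. The group $M$ acts isometrically and permutes the spaces $W_u\chi_u$, and the forms are the convergent $M$-invariant series.

\subsection{The size of a theta function}
Define $c_u\in\Q^t$ by $u\cdot x=-N\langle c_u,x\rangle$ for all $x$. The classes of the $c_u$ form a finite subgroup $C_N$ of $\T$, which contains $N^{-1}\Lambda/\Lambda$.

\begin{lmm}\label{lmm theta}
Let $k=K_v$ or $\C_v$. There are points $\xi_x\in A_k^{an}$ with $\val\xi_x=x$, for $x\in\T$, and for each $N$ there is a decomposition $V_N\otimes k=\bigoplus_{c\in C_N}V_{N,c}$ into subspaces of equal dimension, with the following properties.
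\begin{enumerate}
\item[(a)] If $s=\sum_c s_c$ and $\val z=x$, then
\[\|s(z)\|\leq\|s(\xi_x)\|=\max_c\|s_c\|\,|\pi|^{Nd(x,c)^2}.\]
In particular, $\|s\|=\max_c\|s_c\|$.
\item[(b)] If $\tilde c\in\R^t$ lifts $c$, the norm $|\pi|^{NQ(\tilde c)}\|\cdot\|$ on $V_{N,c}$ has an orthonormal basis.
\item[(c)] There is $r_0>0$ such that, if $N\geq2$ and $d(\val z,c)<r_0$, some non-zero $s\in V_{N,c}$ satisfies $\|s(z)\|=\|s\|\,|\pi|^{Nd(\val z,c)^2}$.
\item[(d)] If $k=K_v$ and $x$ is rational with least common denominator $m$, the value group of $\xi_x$ is $|\pi|^{\Z/m}$.
\end{enumerate}
\end{lmm}

\begin{proof}
For $x\in\R^t$, consider the fibre of $\tilde A^{an}$ above the point that reduces to the generic point of the special fibre of $\mathcal B$. Let $\xi_x$ be the image in $A_k^{an}$ of the Gauss point of polyradius $|\pi|^x$ in this fibre. Then (d) is clear. Completing the square, we find that at a point $z\in\tilde A^{an}$ with $\val z=x$,
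\begin{equation}\label{eq term}
\|a_u\chi_u(z)\|=\|a_u(z)\|\,|\pi|^{-NQ(c_u)}\,|\pi|^{NQ(x-c_u)}.
\end{equation}
At the Gauss point, $\|a_u(z)\|$ attains its supremum, and the norm of a series is the largest norm of its terms.

Let $V_{N,c}$ consist of the forms whose expansion involves only those $u$ for which $c_u$ lifts $c$. By \eqref{eq term}, $M$ acts on the $c_u$ through translations by $\Lambda$, so it permutes these $u$ simply transitively. For any one of them, $s\mapsto a_u\chi_u$ is therefore an isometry from $V_{N,c}$ onto $W_u\chi_u$. The dimension of $W_u$ does not depend on $u$, and its norm is that of the lattice of integral sections. This proves (a) and (b).

For (c), let $r_0$ be half the length of a shortest non-zero vector of $\Lambda$. Lift $z$ to $\tilde A^{an}$, and let $c_u$ be the unique lift of $c$ nearest to $\val z$. The bundle $\mathcal H^{\otimes N}\otimes\mathcal E_u^{-1}$ is globally generated on $\mathcal B$, so there is $a_u$ with $\|a_u(z)\|=\|a_u\|=1$. In the corresponding form, the term $a_u\chi_u$ strictly dominates the others at $z$.
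\end{proof}

\subsection{Farey points}
Let $F_e\subset\T$ be the image of $\bigcup_{m\leq e}m^{-1}\Z^t$. For a non-empty $F\subset\T$, put
\[I(F)=\int_\T d(x,F)^2\,dx,\]
where $dx$ is the Haar probability measure. If $t\geq1$ and $F$ is finite, a comparison of volumes gives
\begin{equation}\label{eq quant}
I(F)\gg |F|^{-2/t}.
\end{equation}
The distance to the Farey points has been studied by Kargaev and Zhigljavsky \cite{KZ97} and by Marklof \cite{Ma23}. We need only the following estimate.

\begin{lmm}\label{lmm Farey}
If $t\geq1$, then $I(F_e)\asymp\psi_t(e)$.
\end{lmm}

\begin{proof}
We may assume that $e$ is large, that $\Lambda=\Z^t$ and that $d$ comes from the maximum norm. Let $\mu(r)$ be the measure of $\{x: d(x,F_e)>r\}$, so that $I(F_e)=\int_0^{1/e}2r\mu(r)\,dr$. Write $|y|_\Z$ for the distance from $y$ to $\Z$.

If $d(x,F_e)>r$, the convex body
\[\{(m,a)\in\R\times\R^t:\ e/2\leq m\leq e,\ |a-mx|_\infty\leq er/2\}\]
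contains no integer point. By Khinchin's flatness theorem, its width with respect to some non-zero $(l,k)\in\Z\times\Z^t$ is bounded, that is, $|l+k\cdot x|\,e/2+|k|_1er\ll1$. Hence $k\neq0$, $|k|_1\ll(er)^{-1}$ and $|k\cdot x|_\Z\ll1/e$. It follows that $\mu(r)\ll\min\{1,e^{-t-1}r^{-t}\}$, and integration gives the upper bound.

For non-zero $k\in\Z^t$, the set $U_k=\{x: 1/(4e)\leq|k\cdot x|_\Z\leq1/(2e)\}$ has measure $1/(2e)$. If $y\in F_e$, then $|k\cdot y|_\Z$ is $0$ or at least $1/e$. Therefore $d(x,F_e)\geq1/(4e|k|_1)$ on $U_k$. This settles the case $t=1$. For $t\geq2$ and $n\leq e$, take $n$ pairwise non-proportional vectors $k$ with $|k|_1\ll n^{1/t}$. The corresponding sets $U_k$ are pairwise independent, so their union has measure at least $n/(2e)-n^2/(8e^2)\geq n/(4e)$. Letting $n$ run over the powers of $2$ up to $e$, we obtain $I(F_e)\gg e^{-3}\sum_n n^{1-2/t}\gg\psi_t(e)$.
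\end{proof}

\section{A tropical height inequality}\label{sec ineq}

In this section and the next two, we also assume that $A_{\bar K}$ is simple and that $t\geq1$. We give $G=\Gal(\bar K/K)$ its Haar probability measure. We first prove a global inequality for determinants, and then combine it with Lemma \ref{lmm theta}.

\subsection{Determinants}
Fix $N$, a finite place $w$ of $K$ and an embedding $\bar K\subset\C_w$. The absolute value of $\C_w$ extends the usual $p$-adic one. For $z_1,\dots,z_H\in A(\C_w)$, put
\[\gamma_w(z_1,\dots,z_H)=\inf\bigl(-\log\|\det(s_i(z_j))\|\bigr)\geq0,\]
where the infimum is over all $s_1,\dots,s_H\in V_N\otimes\C_w$ of norm at most $1$.

Suppose that the restrictions of all such forms to $k$ of the points lie within distance $\delta\leq1$, for the maximum norm, of a fixed subspace of dimension $\varrho$. Expanding the determinant multilinearly in these $k$ columns gives
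\begin{equation}\label{eq rank}
\gamma_w(z_1,\dots,z_H)\geq(k-\varrho)\log(1/\delta).
\end{equation}

\begin{lmm}\label{lmm det}
Let $N$ be a perfect square, and let $P_1,\dots,P_H\in A(\bar K)$ impose independent conditions on the forms of degree $N$. If $\h(P_j)\leq\epsilon$ for all $j$, then
\[\frac1H\int_G\gamma_w(\sigma P_1,\dots,\sigma P_H)\,d\sigma\ll N\epsilon+\log 2N,\]
with a constant independent of $w$.
\end{lmm}

\begin{proof}
Fix a non-zero $s\in V_1$ with norm at most $1$ at every finite place. If $N=n^2$, the form $[n]^*s\in V_N$ has the same norms as $s$. The theta group of $\cL^{\otimes N}$ acts irreducibly on $V_N\otimes\bar K$ \cite{Mu66}, and each of its elements is a scalar multiple of one of finite order. An element of the theta group multiplies the canonical metric at each place by a constant, and this constant is $1$ if the element has finite order. Hence $V_N\otimes\bar K$ has a basis of forms with the same norms as $s$ at all places.

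Choose $s_1,\dots,s_H$ in this basis with $\Delta=\det(s_i(P_j))\neq0$. The normalized sum of $-\log\|\Delta\|$ over all places of a field of definition equals $N\sum_j\h(P_j)$. The infinite places contribute at least $-\log H!-O(H)$, and $H\ll N^g$. Every finite place contributes a non-negative amount. The places above $w$ contribute at least $[K:\Q]^{-1}$ times the integral in the statement.
\end{proof}

When $t=1$, we write $\Lambda=\lambda\Z$ with $\lambda\geq1$, and we put
\[x(P)=\val(P)/\lambda\in\R/\Z,\qquad\beta(P)=\int_G\exp(2\pi i\,x(\sigma P))\,d\sigma.\]

\begin{prop}\label{prop trop}
Let $N$ be a perfect square. Let $\Sigma\subset A(\bar K)$ be a set of points of height at most $\epsilon$ that lies on no hypersurface of degree $N$. Then
\begin{equation}\label{eq I}
\int_G I(\val(\sigma\Sigma))\,d\sigma\ll\epsilon+\frac{\log2N}{N}.
\end{equation}
If $t=1$, the convex hull of $\beta(\Sigma)$ contains a number $\beta$ with $|\beta|^2\ll\epsilon+(\log 2N)/N$.
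\end{prop}

\begin{proof}
We may assume that $N>1$. Let $H=\dim V_N$, and choose $P_1,\dots,P_H\in\Sigma$ imposing independent conditions. By Lemma \ref{lmm theta}, $V_N\otimes\C_v$ has an orthonormal basis $\vartheta_1,\dots,\vartheta_H$ with $\|\vartheta_i(z)\|\leq|\pi|^{Nd(\val z,c_i)^2}$, where the $c_i$ take each value in $C_N$ equally often. This basis attains the infimum defining $\gamma_v$. Expanding its determinant and applying Lemma \ref{lmm det}, we get
\begin{equation}\label{eq transport}
\int_G\ \min_{\tau}\ \frac1H\sum_{j=1}^H d(\val\sigma P_j,c_{\tau(j)})^2\,d\sigma\ll\epsilon+\frac{\log2N}N,
\end{equation}
where $\tau$ runs over the permutations of $\{1,\dots,H\}$.

The Voronoi cells of $C_N$ have equal measure and diameter $O(1/N)$. Hence $I(F)\leq\frac2H\sum_i d(c_i,F)^2+O(N^{-2})$ for every $F$, and \eqref{eq I} follows. If $t=1$, the function $y\mapsto\exp(2\pi iy/\lambda)$ is Lipschitz and has mean zero on $C_N$. By \eqref{eq transport} and the Cauchy--Schwarz inequality, we can then take $\beta=\frac1H\sum_j\beta(P_j)$.
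\end{proof}

\subsection{First consequences}

\begin{prop}\label{prop generic}
There is $c>0$ such that, for every $e$, the set $A(e,c\,\psi_t(e))$ lies on a hypersurface of degree $N\ll\psi_t(e)^{-1}\log3e$.
\end{prop}

\begin{proof}
By \eqref{eq denom}, all conjugates of the points of this set tropicalize into $F_e$. If the set lies on no hypersurface of square degree $N$, then \eqref{eq I} and Lemma \ref{lmm Farey} give $\psi_t(e)\ll c\,\psi_t(e)+(\log2N)/N$. This is false if $c$ is small and $N$ is a large enough multiple of $\psi_t(e)^{-1}\log3e$.
\end{proof}

\begin{prop}\label{prop weighted}
Let $P\in A(\bar K)$ be non-torsion, let $n\geq1$, write $e_w=e_w(K(P)\vert K)$, and put
\[\rho=\sum_{w\mid v}\frac{[K(P)_w:K_v]}{[K(P):K]}\left(\frac{\gcd(n,e_w)}{e_w}\right)^{2/t}.\]
Then $\h(P)\gg n^{-2}\rho^{2g+1}(\log(3/\rho))^{-2g}$. In particular, $\h(P)\gg l_v(P)^{-2}$ and
\begin{equation}\label{eq poly}
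\h(P)\gg e_v(P)^{-\min\{2g+3,\,(4g+2)/t\}}(\log 3e_v(P))^{-2g}.
\end{equation}
\end{prop}

\begin{proof}
Since $A_{\bar K}$ is simple, Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph86} provides a constant $C_0$ with the following property: for a non-torsion point $R$, the set $\{[m]R:0\leq m\leq C_0N^g\}$ lies on no hypersurface of degree $N$. Let $\Sigma$ be this set for $R=[n]P$. If $\sigma$ induces the place $w$, then \eqref{eq denom} shows that $\val(\sigma\Sigma)$ has $O(e_w/\gcd(n,e_w))$ elements. For square $N$, \eqref{eq quant} and \eqref{eq I} now give
\[\rho\ll N^{2g}n^2\h(P)+(\log2N)/N.\]
Taking for $N$ a large enough multiple of $\rho^{-1}\log(3/\rho)$ proves the first assertion.

For $n=l_v(P)$ we have $\rho=1$. For $n=1$ we have $\rho\geq e_v(P)^{-2/t}$. By the pigeonhole principle, some $n\leq e_v(P)$ has $\rho\geq1/e_v(P)$. These three choices give the remaining assertions.
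\end{proof}

\section{Small points on a hypersurface}\label{sec count}

The aim of this section is to pass from the hypersurface of Proposition \ref{prop generic} to a finite set.

\begin{prop}\label{prop count}
There are $C,\kappa>0$ such that, with $N^*=CN(\log3N)^\kappa$, every hypersurface of degree $N$ contains at most $(N^*)^g$ points of height at most $1/N^*$.
\end{prop}

For tori, statements of this kind are due to Amoroso and Viada \cite{AV09}, and both Lemma \ref{lmm isolated} and the final descent adapt their arguments. Galateau \cite{Ga10} obtained nearly optimal Bogomolov-type bounds on abelian varieties under a hypothesis on ordinary primes. We need no such hypothesis, because we use only the fact that $[p]$ factors through Frobenius modulo $p$.

\subsection{Hilbert functions}
Subvarieties are taken over $\bar K$. Let $Z_\delta(X)$ be the common zero set of the forms of degree $\delta$ that vanish on $X$. An irreducible $X$ is called \emph{$\delta$-isolated} if it is a component of $Z_\delta(X)$. It is then $\delta'$-isolated for all $\delta'\geq\delta$, and $\deg X\ll\delta^g$ by B\'ezout's theorem.

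Let $H(X,N)$ be the Hilbert function of an irreducible $X\subset A\subset\bbP^\nu$ of dimension $r$. Chardin \cite{C89} proved that
\begin{equation}\label{eq Ch}
H(X,N)\leq\binom{N+r}{r}\deg X.
\end{equation}
If $X$ is $\delta$-isolated with $\delta\geq2$ and $N>m=(\nu-r)(\delta-1)$, then Chardin and Philippon \cite[Corollaire 3]{CP99} proved that
\begin{equation}\label{eq CP}
H(X,N)\geq\binom{N+r-m}{r}\deg X.
\end{equation}

\begin{lmm}\label{lmm isolated}
If $X$ is $\delta$-isolated and $q\geq1$, then $[q]X$ is $q^{2g}\delta$-isolated.
\end{lmm}

\begin{proof}
Put $W=Z_{q^2\delta}(X)$. The bundle $\cL^{\otimes q^2\delta}=[q]^*\cL^{\otimes\delta}$ is invariant under $A[q]$, so $W+\zeta=Z_{q^2\delta}(X+\zeta)$ for $\zeta\in A[q]$. If $X\subset W+\zeta$, then $W\subset W+\zeta$, and equality holds because $\zeta$ is torsion. Hence $X$ is a component of $W+A[q]$, and $[q]X$ is a component of $[q]W$. Finally, $[q]W$ is cut out by the norms under $[q]$ of the forms of degree $q^2\delta$ vanishing on $W$. These norms have degree $q^{2g}\delta$.
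\end{proof}

\subsection{A Frobenius congruence}
After discarding finitely many primes $p$, we may assume the following for a place $w\mid p$ of $K$. The prime $p$ is odd and unramified in $K$. The closure of $A$ in $\bbP^\nu$ is a projectively normal abelian scheme at $w$, and it induces the canonical metric. Let $\cO$ be the ring of integers of $\C_w$. The forms of norm at most $1$ then come from $\cO[\mathbf x]=\cO[x_0,\dots,x_\nu]$.

\begin{lmm}\label{lmm Frob}
Let $q$ be a power of such a prime $p$, let $T,N_1\geq1$ be integers, and put $N=T(N_1+\nu+1)$. Then $\cO[\mathbf x]_N$ has a basis in which all but $O(T^\nu H(X,qN_1))$ elements have norm at most $|p|^T$ at every point of $[q]X$. The constant does not depend on $p$.
\end{lmm}

\begin{proof}
On the special fibre, $[q]=\mathrm{Ver}\circ\mathrm{Fr}$, where $\mathrm{Fr}(\mathbf x)=\mathbf x^q$. The bundle $\mathrm{Ver}^*\cO(1)\otimes\cO(-q)$ is symmetric. It is killed by $\mathrm{Fr}^*$, hence by $[q]^*$, so its order divides $q^2$. A symmetric torsion bundle has order at most $2$, so this bundle is trivial. Thus $\mathrm{Ver}$ is given by a tuple of forms of degree $q$, which we lift to a tuple $\mathbf V$ over $\cO$. If $P\in A(\C_w)$ has primitive coordinates $\mathbf x$, then $[q]P$ has primitive coordinates congruent to $\mathbf V(\mathbf x^q)$ modulo $p\cO$.

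The polynomials in $\cO[\mathbf x]_{qN_1}$ that vanish on $X$ form a direct summand of corank $H_1=H(X,qN_1)$. For each $\Phi$ in a basis of it, let $\Phi^{(q)}$ be obtained by raising the coefficients to the power $q$. The $\Phi^{(q)}$ span a direct summand $J$ of corank $H_1$, and $\Phi^{(q)}(\mathbf x^q)\equiv\Phi(\mathbf x)^q=0$ modulo $p$ on $X$. Consequently
\[J_1=\{\Psi\in\cO[\mathbf x]_{N_1}:\Psi\circ\mathbf V\in J\}\]
is a direct summand of corank at most $H_1$, and its elements have norm at most $|p|$ on $[q]X$.

Fix a monomial order. With at most $H_1$ exceptions, each monomial $\mathbf x^{\mathbf b}$ of degree $N_1$ is the leading monomial of the reduction of some $\Psi_{\mathbf b}\in J_1$. Every exponent of degree $N$ can be written as $\mathbf a=T\mathbf b+\mathbf c$ with $|\mathbf b|=N_1$ and $|\mathbf c|=T(\nu+1)$; fix one such expression. Attach to $\mathbf a$ the polynomial $\Psi_{\mathbf b}^T\mathbf x^{\mathbf c}$, or $\mathbf x^{\mathbf a}$ if $\mathbf b$ is exceptional. The reductions of these polynomials have distinct leading monomials, so we obtain a basis. There are $O(T^\nu)$ choices for $\mathbf c$, and the lemma follows.
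\end{proof}

\begin{lmm}\label{lmm Bog}
There is $\kappa_0>0$ with the following property. For each $\delta\geq3$ there is an integer $\delta'$, with $\delta\leq\delta'\ll\delta(\log\delta)^{\kappa_0}$, such that for every $\delta$-isolated $X$ with $0<\dim X<g$, some form of degree $\delta'$ vanishes on $\{P\in X(\bar K):\h(P)\leq1/\delta'\}$ but not on $X$.
\end{lmm}

\begin{proof}
Let $r=\dim X$. The stabilizer $\bigcap_{P\in X}(X-P)$ of $X$ is finite because $A_{\bar K}$ is simple. It is cut out by forms of degree $\deg X$, so its order is $O(\delta^{g^2})$. Hence there is a prime $p\ll\log\delta$, not among those discarded, that does not divide this order.

Let $C_1,C_2$ be large constants. We choose, in this order,
\begin{itemize}
\item the least square $T\geq C_1\log\delta$;
\item the least power $q$ of $p$ with $q\geq C_2T^\nu$;
\item the least $N_1\geq2\nu q^{2g}\delta$ such that $N_1+\nu+1$ is a square.
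\end{itemize}
Then $N=T(N_1+\nu+1)$ is a square. The map $X\to[q]X$ is birational, so $\deg[q]X=q^{2r}\deg X$. By Lemma \ref{lmm isolated} and \eqref{eq CP},
\[H:=H([q]X,N)\gg N^rq^{2r}\deg X.\]
By \eqref{eq Ch}, the number of exceptions in Lemma \ref{lmm Frob} is $O(T^\nu q^{-r}H)$. We fix $C_2$, independently of $C_1$, so that it is at most $H/2$.

Let $\Sigma$ be the set of points of $X$ with height at most $1/(q^2N)$. Suppose that every form of degree $N$ vanishing on $[q]\Sigma$ vanishes on $[q]X$. Then some points $P_1,\dots,P_H\in[q]\Sigma$ impose independent conditions. Applying Lemma \ref{lmm Frob} to $\sigma X$ and using \eqref{eq rank}, we get $\gamma_w(\sigma P_1,\dots,\sigma P_H)\geq\frac12HT\log p$ for all $\sigma\in G$. Lemma \ref{lmm det} yields $T\ll\log2N\ll\log\delta+\log T$, which is false if $C_1$ is large.

So some form of degree $N$ vanishes on $[q]\Sigma$ but not on $[q]X$. Its pull-back by $[q]$ has degree $q^2N\ll\delta(\log\delta)^{\kappa_0}$ for a suitable $\kappa_0$. We take for $\delta'$ an upper bound for $q^2N$ that is independent of $X$, and we multiply by a form not vanishing on $X$ to reach this degree.
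\end{proof}

\subsection{Proof of Proposition \ref{prop count}}
Put $\delta_1=3N$ and $\delta_{j+1}=\delta_j'$. Let $\Sigma$ be the set of points of height at most $1/\delta_g$ on the hypersurface. We claim that for every irreducible $V\subset A$ of positive dimension, some form of degree at most $\delta_g$ vanishes on $\Sigma\cap V$ but not on $V$.

Suppose that this fails for $V$. Let $r_j$ be the largest dimension of a component of $Z_{\delta_j}(V)$ containing $V$. The given hypersurface must contain $V$, so $r_1\leq g-1$. Let $j<g$, and let $X$ be a component of $Z_{\delta_j}(V)$ containing $V$. It is $\delta_j$-isolated. The form provided by Lemma \ref{lmm Bog} vanishes on $\Sigma\cap V$, hence on $V$, but not on $X$. As $Z_{\delta_{j+1}}(V)\subset Z_{\delta_j}(V)$, we get $r_{j+1}<r_j$. Thus $r_g\leq0$, which is absurd. This proves the claim.

B\'ezout's theorem and induction on the dimension now give $|\Sigma\cap V|\leq\delta_g^{\dim V}\deg V$ for every irreducible $V$. The case $V=A$ is the proposition. \qed

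\section{Toric rank one}\label{sec rank one}

Here $t=1$, and $p$ is the prime below $v$. We remove the dependence on $g$ from the exponent in \eqref{eq poly}.

\begin{prop}\label{prop six}
For every $\varepsilon>0$, we have $\h(P)\gg_\varepsilon e_v(P)^{-6-\varepsilon}$ for all non-torsion $P\in A(\bar K)$.
\end{prop}

Two estimates are played against each other. Inertia moves a point essentially along the torus, and this forces a small ramified point to have large degree. On the other hand, a small point of large degree cannot have a tropicalization with few atoms.

\subsection{Inertia orbits}
For $z\in A(\bar K_v)$, let $r(z)$ be the order of $x(z)$ in $\R/\Z$. By \eqref{eq denom}, $r(z)$ divides $\lambda\, e(K_v(z)\vert K_v)$. The orbit of $z$ under inertia therefore has at least $r(z)/\lambda$ elements.

\begin{lmm}\label{lmm inertia}
Let $q\geq e(K_v(z)\vert K_v)$ be a power of $p$, and let $T\geq1$. The restrictions of the forms of degree $N$ and norm at most $1$ to the inertia orbit of $[q]z$ lie within $|\pi|^T$ of a fixed subspace of dimension $O(N^{1/2}T^g)$.
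\end{lmm}

\begin{proof}
Lift $z$ to $\tilde z\in\tilde A(K_v(z))$, and let $y$ be the image of $\tilde z$ in $\mathcal B$. Normalize the valuation so that $\pi$ has valuation $1$. For $\tau$ in the inertia group, $\tau y-y$ is a point of the formal group whose coordinates have valuation at least $1/q$. Multiplication by $p$ takes valuation $a$ to valuation at least $\min\{pa,1\}$. Hence $[q]\tau y\equiv[q]y$ modulo $\pi$.

Choose coordinates $X_1,\dots,X_{g-1}$, centred at $[q]y$, on the residue polydisc of this point. Trivialize $\mathcal H$ and the $\G_m$-torsor integrally on the polydisc, with fibre coordinate $Z$. A form of norm at most $1$ becomes a series $\sum a_{u,\alpha}X^\alpha Z^u$. The points $[q]\tau\tilde z$ have the same tropicalization $x\in\R$ and satisfy $|X_i|\leq|\pi|$. By \eqref{eq term} and Cauchy's inequality, the term of index $(u,\alpha)$ has norm at most $|\pi|^{NQ(x-c_u)+|\alpha|}$ at these points. The $c_u$ have spacing $\asymp1/N$, so only $O((NT)^{1/2}T^{g-1})$ of the exponents are less than $T$. The corresponding monomials span the required subspace.
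\end{proof}

\subsection{Proof of Proposition \ref{prop six}}
Put $b=35g^2$ and $a=2b+8g+7$, and fix $0<\eta<1/(2a)$. Write $e=\lambda e_v(P)$ and $Y=e^\eta$, so that $r(\sigma P)\leq e$ for all $\sigma$. By \eqref{eq poly}, we may assume that $e$ is large in terms of $\eta$. As $\eta$ is arbitrary, it suffices to derive a contradiction from
\[\h(P)\leq e^{-6}Y^{-2a-8}.\]

\emph{Step 1: removing common factors.} Choose $n\geq1$ maximizing $n^\eta\meas\{\sigma:n\mid r(\sigma P)\}$, and let $\Omega$ be the corresponding set of $\sigma$. Then $n\leq e$ and $\meas\Omega\geq1/Y$. Put $R=[n]P$, so that $r(\sigma R)=r(\sigma P)/n$ on $\Omega$. There is $E\in[1,e/n]$ such that $E\leq r(\sigma R)<2E$ on a proportion $\gg1/\log e$ of $\Omega$.

By maximality, an integer $k$ divides $r(\sigma R)$ on a proportion at most $k^{-\eta}$ of $\Omega$. An integer $m\leq e^3$ has $e^{o(1)}$ divisors, so $\gcd(m,r(\sigma R))>Y$ on a proportion at most $e^{-\eta^2+o(1)}$ of $\Omega$. Hence, for all $1\leq m\leq e^3$,
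\begin{equation}\label{eq star}
\meas\{\sigma:\ E\leq r(\sigma R)<2E,\ \gcd(m,r(\sigma R))\leq Y\}\geq Y^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{eq hR}
\h(R)\leq e^{-4}E^{-2}Y^{-2a-8}.
\end{equation}
Write $D_m=[K([m]R):K]$.

\emph{Step 2: $D_m\geq D_1Y^{-b}$ for $m\leq e^3$.} Let $J=D_1/D_m$. The conjugates of $R$ over $K([m]R)$ are $R+\zeta_1,\dots,R+\zeta_J$, with distinct $\zeta_i\in A[m]$. By \eqref{eq star}, each set
\[U_i=\{\sigma:\gcd(m,r(\sigma(R+\zeta_i)))\leq Y\}\]
has measure at least $Y^{-2}$. The Cauchy--Schwarz inequality gives $\sum_{i,j}\meas(U_i\cap U_j)\geq J^2Y^{-4}$. So for some $i$, there are at least $JY^{-4}/2$ indices $j$ with $\meas(U_i\cap U_j)\geq Y^{-4}/2$.

Take such a $j$. The integer $r(\sigma(\zeta_i-\zeta_j))$ divides both $m$ and the least common multiple of $r(\sigma(R+\zeta_i))$ and $r(\sigma(R+\zeta_j))$. It is therefore at most $Y^2$ on $U_i\cap U_j$. For the group $\Sigma$ generated by $\zeta_i-\zeta_j$, the left side of \eqref{eq I} is then $\gg Y^{-8}$, by \eqref{eq quant}. So $\Sigma$ lies on a hypersurface of degree at most $Y^9$, and Proposition \ref{prop count} gives $|\Sigma|\leq Y^{10g}$. There are at most $Y^{10g(2g+1)}$ torsion points of order at most $Y^{10g}$. Hence $J\leq2Y^{4+10g(2g+1)}\leq Y^b$.

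\emph{Step 3: $D_1\geq E^{2g}Y^{-b}$.} Suppose not. Then $E>Y^{17g}$. Let $q$ be the least power of $p$ with $q\geq e$. Let $\Sigma$ be the Galois orbit of $[q]R$, and put $D=|\Sigma|\leq D_1$. Call $z\in\Sigma$ \emph{good} if $r(z)\geq E/Y$. By \eqref{eq star}, a proportion at least $Y^{-2}$ of $\Sigma$ is good. The good points form at most $\lambda DY/E$ inertia orbits. In particular, $D\geq E/(\lambda Y)\geq Y^g$.

Let $N$ be the largest square not exceeding $D^{1/g}/Y$. Then $N^*<D^{1/g}\leq E^2$, and the points of $\Sigma$ have height at most $E^{-2}$ by \eqref{eq hR}. By Proposition \ref{prop count}, there are $P_1,\dots,P_H\in\Sigma$ imposing independent conditions, with $H=\dim V_N\gg DY^{-g}$.

Apply Lemma \ref{lmm inertia} with $T=Y^3$ to each good inertia orbit. The sum of the dimensions obtained is
\[\varrho\ll\frac{DY}{E}\,N^{1/2}Y^{3g}\ll HY^{4g+1}\frac{D^{1/(2g)}}{E}\leq HY^{-12}.\]
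On average over $\sigma$, at least $HY^{-2}$ of the points $\sigma P_j$ are good. By \eqref{eq rank}, the average of $\gamma_v(\sigma P_1,\dots,\sigma P_H)$ is therefore $\gg HY$. Lemma \ref{lmm det} gives $Y\ll\log e$, a contradiction.

\emph{Step 4: conclusion.} The group $\R/\Z$ has at most $4E^2$ elements of order less than $2E$. By \eqref{eq star}, the pairs $(\sigma,\sigma')$ with $x(\sigma R)=x(\sigma'R)$ thus have measure at least $(4E^2Y^4)^{-1}$. Let $L=\lceil E^2Y^a\rceil\leq e^3$. The Fej\'er kernel of order $L$ is non-negative and equals $L$ at $0$. Integrating its value at $x(\sigma R)-x(\sigma'R)$ gives
\[1+2\sum_{m=1}^{L-1}|\beta([m]R)|^2\geq Y^{a-4}/4.\]
The terms with $|\beta([m]R)|<E^{-1}Y^{-3}$ contribute at most $Y^{a-6}$ to the sum, and every term is at most $1$. So there are at least $Y^{a-6}$ integers $1\leq m<L$ for which the numbers $\beta([m]R)$ lie in a common quadrant and have modulus at least $E^{-1}Y^{-3}$.

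Let $\Sigma$ be the union of the Galois orbits of these points $[m]R$. The orbits are disjoint, since their heights differ. Steps 2 and 3 give $|\Sigma|\geq Y^{a-6-2b}E^{2g}>(E^2Y^8)^g$. By \eqref{eq hR}, the points of $\Sigma$ have height at most $E^{-2}Y^{-8}$. Let $N$ be the least square with $N\geq E^2Y^7$, so that $N^*\leq E^2Y^8$. By Proposition \ref{prop count}, $\Sigma$ lies on no hypersurface of degree $N$. The last assertion of Proposition \ref{prop trop} then gives $E^{-2}Y^{-6}\ll E^{-2}Y^{-7}\log e$, which is false. \qed

\section{Construction of small points}\label{sec construction}

We now prove that the lower bound $\psi_t(e)$ is attained. We build a model whose special fibre has one component for at most each Farey point, with multiplicity the denominator of that point. We then cut this model transversally by small sections.

\begin{prop}\label{prop construct}
Let $t\geq1$, and let $S$ be a non-empty finite set of finite places of $K$ at which $A$ has split semistable reduction of toric rank at most $t$. There is $C>0$ such that, for $e\geq C$, the points $P$ with $\h(P)\leq C\psi_t(e)$ and $e_v(P)\leq e$ for all $v\in S$ are Zariski dense in $A$.
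\end{prop}

\subsection{The model}
Fix $v\in S$ and use the notation of Section \ref{sec trop} over $K_v$. Define
\[f(x)=\max_{c\in\T}\bigl(d(c,F_e)^2-d(c,x)^2\bigr).\]
This function is non-negative and vanishes on $F_e$. We give $\cL$ the new metric $\|\cdot\|'=|\pi|^{f\circ\val}\|\cdot\|$. For each $c$, the minimum over $x$ of $d(x,c)^2+f(x)$ is $d(c,F_e)^2$, and it is attained on $F_e$. By Lemma \ref{lmm theta}(a), the new supremum norm of a form of degree $N$ is
\begin{equation}\label{eq newnorm}
\|s\|'=\max_{c\in C_N}\|s_c\|\,|\pi|^{Nd(c,F_e)^2}=\max_{x\in F_e}\|s(\xi_x)\|'.
\end{equation}

\begin{lmm}\label{lmm model}
If $e$ is large, the metric $\|\cdot\|'$ on some power $\cL^{\otimes N_0}$ is induced by a very ample line bundle $\mathcal M$ on a normal projective model $\cX$ of $A_{K_v}$. Every component of the special fibre of $\cX$ has multiplicity at most $e$.
\end{lmm}

\begin{proof}
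Lift $F_e$ and $x$ to $\R^t$. The function $c\mapsto\min_{y\in F_e}Q(c-y)-Q(c-x)$ is affine on each Voronoi cell of $F_e$. The maximum defining $f(x)$ is therefore attained at a vertex of such a cell. These vertices are rational, and there are finitely many modulo $\Lambda$. Choose $N_0\geq2$ such that each vertex $c$ lies in $C_{N_0}$ and such that $N_0d(c,F_e)^2$ and $N_0Q(\tilde c)$ are integers, for some lift $\tilde c$.

Let $z\in A^{an}$, and let $c$ be a vertex attaining $f(\val z)$. Then $d(c,\val z)\leq d(c,F_e)\ll1/e$. By Lemma \ref{lmm theta}(b) and (c), there is $s\in V_{N_0,c}$ with $\|s(z)\|'=\|s\|'=1$. Embed $A_{K_v}$ in projective space by a basis of the unit ball of $\|\cdot\|'$ in $V_{N_0}\otimes K_v$. We have just shown that the metric induced by $\cO(1)$ is $\|\cdot\|'$. Let $\cX$ be the normalization of the closure of $A_{K_v}$, and let $\mathcal M$ be the pull-back of $\cO(1)$. It is ample, and we make it very ample by passing to a power.

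A component $\mathcal Y$ of multiplicity $m$ defines a point $\xi\in A^{an}$ with value group $|\pi|^{\Z/m}$. By normality, $\xi$ is the only point that reduces to the generic point of $\mathcal Y$. Suppose that $\xi\neq\xi_x$ for all $x\in F_e$. Then some section $s$ of a power of $\mathcal M$ vanishes at the reductions of these finitely many $\xi_x$ but not on $\mathcal Y$. This gives $\|s(\xi)\|'=1>\max_{x\in F_e}\|s(\xi_x)\|'$, contradicting \eqref{eq newnorm}. So $\xi=\xi_x$ for some $x\in F_e$, and $m\leq e$ by Lemma \ref{lmm theta}(d).
\end{proof}

\subsection{Global estimates}
Let $\overline\cL'$ be $\cL$ with the new metrics at $S$ and the canonical metrics elsewhere. It is a semipositive adelic line bundle, and its height satisfies $h'\geq\h$ because $f\geq0$. For a non-zero effective cycle $Z$, put
\[h'(Z)=\frac{(\overline\cL')^{\dim Z+1}\cdot Z}{[K:\Q]\deg Z}.\]
Let $q_v$ be the cardinality of the residue field at $v$. By \eqref{eq newnorm}, the logarithm of the index of the old unit ball of $V_N\otimes K_v$ in the new one is
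\[\log q_v\sum_{c\in C_N}\dim V_{N,c}\,\bigl(Nd(c,F_e)^2+O(1)\bigr)=\bigl(I(F_e)\log q_v+o(1)\bigr)N\dim V_N.\]
The arithmetic Hilbert--Samuel formula \cite[Theorem 1.7]{Z95} states that, for semipositive $\overline\cL$, the Euler characteristic of $V_N$ with its supremum norms is $\overline\cL^{g+1}N^{g+1}/(g+1)!+o(N^{g+1})$. The canonical metrics have self-intersection $0$. Since $\psi_{t'}\ll\psi_t$ for $1\leq t'\leq t$, Lemma \ref{lmm Farey} gives
\begin{equation}\label{eq hA}
h'(A)\ll_S\psi_t(e).
\end{equation}

\begin{lmm}\label{lmm approx}
Let $\eta>0$, and let $N$ be large in terms of $\eta$. Given $s_v\in V_N\otimes K_v$ for $v\in S$, there is $s\in V_N$ with $\|s-s_v\|_v<1$ for $v\in S$, with norm at most $1$ at the other finite places, and with norm at most $\exp(\eta N)$ at the infinite places.
\end{lmm}

\begin{proof}
Take a basis $x_0,\dots,x_\nu$ of $V_1$ with norms at most $1$ at all finite places. For $k\geq1$, the forms $[k]^*x_i$ have degree $k^2$, have the same norms as the $x_i$, and have no common zero. So $\bigoplus_NV_N$ is a finite module over the $K$-algebra they generate. After scaling the module generators, we obtain a basis of $V_N$ with norms at most $1$ at the finite places and at most $\exp(O(N/k^2)+O_k(1))$ at the infinite places.

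Write the $s_v$ in this basis. Approximate each coordinate to distance less than $1$, at all $v\in S$, by an $S$-integer. Subtracting an element of the product of the primes in $S$, we can make this $S$-integer bounded at infinity by a constant depending only on $K$ and $S$. It remains to take $k$ large.
\end{proof}

\subsection{Proof of Proposition \ref{prop construct}}
Let $W\subsetneq A$ be a closed subset defined over $K$, and put $\eta=\psi_t(e)$. We may use the same $N_0$ for all $v\in S$. Let $\cX_0$ be the reduced special fibre of the model $\cX$ at $v$. Let $U\subset\cX_0$ be the set of points outside the closure of $W$ at which $\cX$ is regular and $\cX_0$ is smooth. It is open and dense.

We choose forms $s_1,\dots,s_g$ over $K$ in succession, of large degrees $N_i$ divisible by $N_0$. We require that $\|s_i\|'\leq1$ at the finite places and $\|s_i\|\leq\exp(\eta N_i)$ at the infinite places. For each $v\in S$, we also require that $\cX_i=\cX_0\cap\{s_1=\dots=s_i=0\}$ satisfy
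\[\cX_i\cap U\text{ is smooth of dimension }g-i,\qquad\dim(\cX_i\setminus U)<g-i.\]
To do so, we use Poonen's Bertini theorem over finite fields \cite[Theorem 1.2]{Po04}. In every large degree, it provides a hypersurface that cuts $\cX_{i-1}\cap U$ smoothly in codimension one and avoids a chosen closed point on each component of $\cX_{i-1}\setminus U$. We lift its equation to a section of a power of $\mathcal M$ on $\cX$, for each $v\in S$, and apply Lemma \ref{lmm approx}. Since $\|\cdot\|'\leq\|\cdot\|$ and $\cX$ is normal, the resulting form $s_i$ extends to $\cX$ and has the prescribed restriction to $\cX_0$.

The scheme $\mathcal Z=\{s_1=\dots=s_g=0\}\subset\cX$ is proper with finite special fibre, hence finite, and its closed points lie in $U$. At such a point, let $y$ be a local equation of $\cX_0$. Then $y,s_1,\dots,s_g$ is a regular system of parameters of $\cX$, and $\pi$ is a unit times $y^m$ with $m\leq e$ by Lemma \ref{lmm model}. The local ring of $\mathcal Z$ is therefore a discrete valuation ring with ramification index $m$. It follows that the common zeros of $s_1,\dots,s_g$ in $A(\bar K)$ are finite in number, lie outside $W$, and satisfy $e_v(P)\leq e$ for all $v\in S$.

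Since $\cL$ is ample, all the intersections $Z_i=\mathrm{div}(s_1)\cdots\mathrm{div}(s_i)$ are proper; put $Z_0=A$. The induction formula for heights \cite{CLT09} expresses $h'(Z_i)-h'(Z_{i-1})$ as the normalized sum, over all places, of the integrals of $N_i^{-1}\log\|s_i\|'$ against probability measures. Thus $h'(Z_i)\leq h'(Z_{i-1})+\eta$. By \eqref{eq hA}, some point $P$ of $Z_g$ satisfies
\[\h(P)\leq h'(P)\leq h'(A)+g\eta\ll_S\psi_t(e).\]
The constant does not depend on $W$, so the proposition follows. \qed

\section{Proofs of the main results: Full generality}

We return to an arbitrary $A$ with $t=t_v(A)\geq1$, and reduce to the simple case as in \cite[\S3.3]{PS25}. Choose a finite Galois extension $K'/K$ and a $K'$-isogeny $(\phi_i):A\to\prod_iB_i$, where the $B_i$ are geometrically simple and have split semistable reduction at all places above $v$. For N\'eron--Tate heights $\h_i$ on the $B_i$, we have $\h(P)\asymp\sum_i\h_i(\phi_iP)$.

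Let $v_i\mid v$ be a place of $K'$ at which $B_i$ has toric rank $t_i=t_v(B_i)\geq t$. We may assume that $t_1=t$. Since $K'/K$ is Galois, $e_w(K'(P)\vert K(P))$ divides $e_w(K'\vert K)$ for every finite place $w$ of $K'(P)$. Hence $e_w(K'(\phi_iP)\vert K')$ divides $e_w(K(P)\vert K)$. Computing the left-hand sides over $K'$, we obtain
\begin{equation}\label{eq reduce}
e_{v_i}(\phi_iP)\leq e_v(P),\qquad l_{v_i}(\phi_iP)\leq l_v(P).
\end{equation}

\subsection*{Proof of Theorem \ref{thm main}}
By \eqref{eq reduce}, $\phi_i$ maps $A(e,\epsilon)$ into $B_i(e,O(\epsilon))$, the latter set being defined with respect to $K'$ and $v_i$. Part (i) follows from Proposition \ref{prop generic} for $B_1$.

Since $\psi_{t_i}\gg\psi_t$, Propositions \ref{prop generic} and \ref{prop count} give a $\kappa$ such that, for $\epsilon$ as in (ii) and $C$ large, the image of $A(e,\epsilon)$ in $B_i$ has
\[O\bigl((\psi_t(e)^{-1}(\log3e)^\kappa)^{\dim B_i}\bigr)\]
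elements, with a constant independent of $C$. The isogeny has finite kernel, so taking the product over $i$ proves (ii).

For (iii), apply Proposition \ref{prop construct} to $B_1$ over $K'$, with $S$ the set of all places above $v$ and with $\lfloor e/[K':K]\rfloor$ in place of $e$. Send the resulting points to $A$ by a $K'$-homomorphism with finite kernel. Their images lie in $A(e,C\psi_t(e))$ and are Zariski dense in a non-zero abelian subvariety. By (ii), only finitely many of them are torsion. \qed

\subsection*{Proof of Theorem \ref{thm all}}
If $P$ is non-torsion, so is some $\phi_iP$. We apply to this point Proposition \ref{prop six} if $t_i=1<\dim B_i$, and \eqref{eq poly} otherwise, and we conclude by \eqref{eq reduce}. In the same way, Proposition \ref{prop weighted} recovers Theorem \ref{thm PS}. \qed

\subsection*{Proof of Corollary \ref{cor Lehmer}}
By the same reduction, we may assume that $A_{\bar K}$ is simple. Let $e=e_v(P)$, and take $\epsilon$ as in Theorem \ref{thm main}(ii). If $\h(P)>\epsilon$, we are done. Otherwise the Galois orbit of $P$ lies in $A(e,\epsilon)$, so $[K(P):K]\leq\epsilon^{-g}$. Conjecture \ref{conj} then gives $\h(P)\gg_\eta\epsilon^{1+\eta}$ for every $\eta>0$, as required. The exponent is optimal by Theorem \ref{thm main}(iii). \qed

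\end{document}
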